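\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Reed--Solomon Codes with Optimal Access for the Cooperative Repair of Multiple Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed--Solomon (RS) codes can be designed so that a single failed node is repaired while the helper nodes read no more data than the cut-set bound demands. When $h\ge 2$ nodes fail together, however, optimal access has been known only for specially built array codes. In the cooperative model, such codes of length $n$ with a fixed number of parities have sub-packetization level $\exp(\Theta(n^h))$. We give a transformation that turns an RS code into another RS code in which any $h$ nodes can be repaired from any $d$ helpers cooperatively, in two rounds, with optimal bandwidth and optimal access. Applying it repeatedly yields, over any base field, an explicit RS code with this property for all $h$ and $d$ at once. For a fixed number of parities its sub-packetization level is $\exp((1+o(1))n\ln n)$, and we prove that this exponent is optimal for RS codes, even for one pair $(h,d)$. We also determine the exact minimum sub-packetization level of RS codes with bandwidth-optimal linear centralized repair of $h$ nodes, when the dimension is at least $h+2$ and $d(d+2)\ge4(n+1)$.
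\end{abstract}

\section{Introduction}

Distributed storage systems spread their data over many nodes, any of which may fail. Maximum distance separable (MDS) codes protect the data with the least possible redundancy, and Reed--Solomon (RS) codes are the most familiar of them. Lost nodes have to be rebuilt from the surviving ones, and a system that postpones this task will rebuild several nodes together. The cost has two parts: the \textit{repair bandwidth}, which counts the symbols sent over the network, and the \textit{access}, which counts the symbols read from disk.

Consider an $(n,k)$ MDS code with $r=n-k$ parities and sub-packetization level $N$, that is, with $N$ symbols of $\Fq$ in each node. Suppose that $h$ failed nodes are repaired from $d$ helper nodes. Throughout the paper,
\[
1\le h\le k,\qquad k<d\le n-h,\qquad \delta=d-k+1,\qquad m=d-k+h .
\]
In the \textit{centralized} model, one repair center rebuilds all $h$ nodes. In the \textit{cooperative} model there are $h$ separate new nodes, and the traffic among them is also counted. The bandwidths in the two models obey the cut-set bounds \cite{Dimakis,Cadambe,ShumHu,YBcoop}
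\begin{equation}\label{eq:cut}
\gamma_{\rm ce}\ge\frac{dh}{m}N,\qquad \gamma_{\rm co}\ge\frac{(d+h-1)h}{m}N .
\end{equation}
The symbols read by the helpers determine the lost data, so in both models at least $dhN/m$ symbols are read. A scheme that meets the bandwidth bound and reads exactly this amount has \textit{optimal access}.

For array codes, all these bounds are attainable. Ye and Barg obtained optimal access in the centralized model \cite{YB17} and optimal bandwidth in the cooperative model \cite{YBcoop}. The sub-packetization level of the cooperative codes was lowered to $m\delta^n$ by Ye \cite{Ye20} and to $m\delta^{\lceil n/2\rceil}$ by Zhang, Li and Hu \cite{ZLH}, without optimal access. Cooperative codes with optimal access were found by Zhang, Zhang and Wang \cite{ZZW} and recently improved by Zhang, Xu and Liu \cite{ZXL}. For fixed $r$, both families have $N=\exp(\Theta(n^h))$.

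Less is known for RS codes, where the designer chooses only the field, the evaluation points, and the bases in which the symbols are stored. After the work of Guruswami and Wootters \cite{GW}, Tamo, Ye and Barg \cite{TYB} constructed RS codes that meet the centralized bandwidth bound. Chen, Ye and Barg \cite{CYB} added optimal access for $h=1$. The smallest sub-packetization level for $h=1$ was studied in \cite{Qiu,Fang,Li}, and Fang \textit{et al.} \cite{Fang} showed that it equals $\delta G_\delta(n)$ when $k\ge3$ and $d(d+2)\ge4(n+1)$. Here
\[
G_s(n)=\min\Big\{\prod_{j=0}^{n-1}g_j:\ g_0,\ldots,g_{n-1}\ge s\ \text{are pairwise coprime integers}\Big\}.
\]
The schemes of \cite{Dau,MBW,ZZ} repair several erasures of RS codes over much smaller fields, but do not reach \eqref{eq:cut}. Ye and Barg \cite{YBcoop} asked whether RS codes can attain the cooperative bound, whether two rounds of communication suffice for this, and whether the access can be minimized in the cooperative model. To our knowledge, no RS code with optimal access has been given for any $h\ge2$ and $d>k$, in either model.

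In this paper we show that one RS code can meet all these demands. Our construction resembles, and follows in its presentation, the generic transformation of Liu, Li and Tang \cite{LLT}, which was designed for a single failure. They delete some nodes of a longer MDS code, take several instances of what remains, and use the spare parity-check columns to couple the instances. One group of checks then sees the failed node as $\delta$ nodes of the longer code, and each helper as one node. The result of their transformation is an array code. In ours, the role of the spare columns is played by the \textit{Galois conjugates} of a node's own column, and the result can be kept an RS code. We combine this with a cyclic coupling of the instances, under which the $h$ messages of a helper are all computed from the same fraction $h/m$ of its stored symbols, whichever $h$ nodes have failed.

One application of the transformation gives a code $\cC$ for a prescribed pair $(h,d)$, and $r-1$ applications give a code $\cC^*$ for all pairs. Table~\ref{tab:cmp} compares them with earlier codes.

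\begin{table}[htbp]
\centering
\caption{Some $(n,k)$ MDS codes with optimal repair bandwidth. Asymptotic entries are for fixed $r$.}\label{tab:cmp}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Code & Sub-packetization level $N$ & RS code & Repair & Optimal access\\
\hline\hline
Zhang--Li--Hu \cite{ZLH} & $m\delta^{\lceil n/2\rceil}$ & No & cooperative & No\\ \hline
Zhang--Zhang--Wang \cite{ZZW} & $m^{\binom nh}$ & No & cooperative & Yes\\ \hline
Zhang--Xu--Liu \cite{ZXL} & $m^{\binom nh-\lfloor n/m\rfloor(\binom mh-1)}$ & No & cooperative & Yes\\ \hline
Tamo--Ye--Barg \cite{TYB} & $e^{(1+o(1))n\ln n}$ & Yes & centralized, all $(h,d)$ & Not claimed\\ \hline
Fang \textit{et al.} \cite{Fang} & at most $\delta G_\delta(n)$ & Yes & $h=1$ & Not claimed\\ \hline
Chen--Ye--Barg \cite{CYB} & $e^{(1+o(1))n\ln n}$ & Yes & $h=1$ & Yes\\ \hline
New code $\cC$ (Theorem~\ref{thm:main}) & $\lcm(\delta,m)^nG_\delta(n)$ & Yes & both models & Yes\\ \hline
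New code $\cC^*$ (Theorem~\ref{thm:main}) & $e^{(1+o(1))n\ln n}$ & Yes & both models, all $(h,d)$ & Yes\\ \hline
\end{tabular}
\end{table}

\begin{itemize}
\item The new codes extend the optimal access of the Chen--Ye--Barg code to several failures. They add cooperative repair and optimal access to the properties of the Tamo--Ye--Barg code. In both cases the leading term of $\ln N$ is unchanged.
\item For fixed $r$ and $h\ge2$, the value of $\ln N$ drops from the $\Theta(n^h)$ of \cite{ZZW,ZXL} to $(1+o(1))n\ln n$, although the new codes are RS codes. There is one difference in the other direction. A helper in \cite{ZZW,ZXL} forwards the symbols it reads, so its access is optimal even if it is counted separately for each new node, as is done in \cite{ZXL}. Our helper reads the same number of symbols, once, and sends linear combinations of them.
\item The exponent is optimal for RS codes with linear repair. Theorem~\ref{thm:min} shows that the centralized bandwidth bound alone forces $\ln N\ge(1-o(1))n\ln n$ for fixed $r$. If $k\ge h+2$ and $d(d+2)\ge4(n+1)$, it gives the exact minimum for that requirement, namely $\frac{m}{\gcd(h,m)}G_{\lceil m/h\rceil}(n)$.
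\end{itemize}

Several other ingredients are borrowed. Evaluation points of coprime degrees come from \cite{TYB,Fang}, and the use of special storage bases for RS codes comes from \cite{CYB}. Letting the column of node $j$ depend on the $j$-th digit of the instance is the diagonal construction of \cite{YB17}. The pattern of our second round is that of \cite{YBcoop,Ye20}. Conjugates of RS codewords have been used before in list decoding \cite{GX}. Our lower bound adapts the cross-ratio argument of \cite{Fang}, which builds on \cite{TYB}.

\section{Preliminaries}

We write $[a:b)=\{a,\ldots,b-1\}$ and $[a:b]=\{a,\ldots,b\}$, and number the nodes by $[0:n)$. The prime power $q$ is arbitrary.

\subsection{RS Codes in Parity-Check Form}

Let $\E=\mathbb{F}_{q^N}$ and let $\alpha_0,\ldots,\alpha_{n-1}\in\E$ be distinct. The $(n,k)$ RS code with these points consists of the vectors $(c_j)=(p(\alpha_j))$ with $p\in\E[x]$ and $\deg p<k$. Equivalently, it is defined by
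\begin{equation}\label{eq:rs}
\sum_{j=0}^{n-1}\alpha_j^t\,v_jc_j=0,\quad t\in[0:r),\qquad\text{where } v_j=\prod_{l\ne j}(\alpha_j-\alpha_l)^{-1}.
\end{equation}
Node $j$ stores the $N$ coordinates of $c_j$ in an $\Fq$-basis of $\E$. The basis may depend on $j$, but it is fixed before any failure occurs.

Our constructions use the following points. Take pairwise coprime integers $g_0,\ldots,g_{n-1}\ge2$, let $\alpha_j$ have degree $g_j$ over $\Fq$, and let $\K=\Fq(\alpha_0,\ldots,\alpha_{n-1})$. The degree of $\K$ is $G=\prod_jg_j$. Write $\alpha^{[v]}=\alpha^{q^v}$. We need two facts.
\begin{itemize}
\item[(F1)] Any $g_j$ consecutive conjugates $\alpha_j^{[v]},\ldots,\alpha_j^{[v+g_j-1]}$ are distinct. For $j\neq l$, no conjugate of $\alpha_j$ equals a conjugate of $\alpha_l$, because their degrees differ.
\item[(F2)] For each vector $w$ of $n$ non-negative integers, $\K$ has an $\Fq$-automorphism $\sigma_w$ with $\sigma_w(\alpha_j)=\alpha_j^{[w_j]}$ for all $j$. Indeed, the Chinese remainder theorem gives $v$ with $v\equiv w_j\pmod{g_j}$ for all $j$, and we take $\sigma_w(x)=x^{q^v}$.
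\end{itemize}

A \textit{conjugate code} is specified by a finite set $\cA$ of \textit{rows}, a vector $w(a)$ of $n$ non-negative integers for each $a\in\cA$, and an invertible $|\cA|\times|\cA|$ matrix $T$ over $\K$. Its codewords are the tuples of vectors $\mathbf{x}_j=(x_j(a))_{a\in\cA}$ over $\K$ that satisfy
\begin{equation}\label{eq:conj}
\sum_{j=0}^{n-1}\big(\alpha_j^{[w_j(a)]}\big)^t\,x_j(a)=0,\qquad a\in\cA,\ t\in[0:r).
\end{equation}
Node $j$ stores $T\mathbf{x}_j$, with each entry written as $G$ symbols in a fixed $\Fq$-basis of $\K$. As in \cite{LLT}, the equations with a given $t$ are called the $t$-th \textit{parity-check group} (PCG).

\begin{Lemma}\label{lem:conj}
Let $\E$ be the extension of $\K$ of degree $|\cA|$. For any $w$ and $T$, the conjugate code $(\cA,w,T)$ is the $(n,k)$ RS code over $\E$ with points $\alpha_0,\ldots,\alpha_{n-1}$, stored in suitable $\Fq$-bases. Its sub-packetization level is $|\cA|G$.
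\end{Lemma}
\begin{proof}
Fix a $\K$-basis $(\varepsilon_a)_{a\in\cA}$ of $\E$. For $c_j\in\E$, write $v_jc_j=\sum_ay_j(a)\varepsilon_a$ and put $x_j(a)=\sigma_{w(a)}(y_j(a))$. The points lie in $\K$, so \eqref{eq:rs} holds if and only if $\sum_j\alpha_j^ty_j(a)=0$ for all $a$ and $t$. Applying $\sigma_{w(a)}$ to row $a$ shows that this is equivalent to \eqref{eq:conj}. The map $c_j\mapsto T\mathbf{x}_j$ is an $\Fq$-linear bijection, and hence it is the coordinate map of an $\Fq$-basis of $\E$.
\end{proof}

\subsection{Optimal Repair and Optimal Access}

All repair schemes in this paper are $\Fq$-linear. We denote the set of failed nodes by $\cF$ and the set of helpers by $\cH$. They are disjoint, with $|\cF|=h$ and $|\cH|=d$.

A code has the \textit{$(h,d)$-optimal access property} if, for every such $\cF$ and $\cH$, each new node $i\in\cF$ recovers its data through a scheme of the following form.
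\begin{itemize}
\item[1)] Each helper reads $hN/m$ of its stored symbols. From these it computes $N/m$ symbols for each new node and sends them.
\item[2)] Each new node sends to each other new node $N/m$ symbols, computed from what it received in the first round.
\end{itemize}
Such a scheme meets the cooperative bound in \eqref{eq:cut} and reads the minimum amount $dhN/m$.

A code has the \textit{$(h,d)$-optimal centralized repair property} if, for every $\cF$ and $\cH$, the failed nodes can be recovered from a total of $dhN/m$ symbols sent by the helpers. The first property implies the second, with optimal access, since a repair center can collect the first-round messages and carry out the second round itself.

\section{A Generic Transformation for RS Codes}

This section gives a transformation that takes any conjugate code to a new one with the $(h,d)$-optimal access property. Properties obtained from earlier applications of the transformation are kept.

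\subsection{The Generic Transformation}

Let the base code $\cC_0=(\cA,w,T)$ be a conjugate code. The transformation has two parameters: an integer $\delta$ with $2\le\delta\le\min_jg_j$, and a positive multiple $M$ of $\delta$. It proceeds in three steps.

\smallskip
\noindent\textbf{\textit{Step 1. Form $\cC_1$ from $M^n$ instances of $\cC_0$.}}

Index the instances by $b=(b_0,\ldots,b_{n-1})\in[0:M)^n$. Let $x_j(a,b)$ be the symbol of node $j$ in row $a$ of instance $b$.

\smallskip
\noindent\textbf{\textit{Step 2. Form $\cC_2$ by giving every node $\delta-1$ spare columns.}}

For $v\in[0:\delta)$, put $\lambda_{j,v}(a)=\alpha_j^{[w_j(a)+v]}$. Replace the checks of instance $b$ by
\begin{equation}\label{eq:step2}
\sum_{j=0}^{n-1}\lambda_{j,\,b_j\bmod\delta}(a)^t\;x_j(a,b)=0,\qquad a\in\cA,\ t\in[0:r).
\end{equation}
By (F1), for each $a$ the $n\delta$ elements $\lambda_{j,v}(a)$ are distinct.

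\smallskip
\noindent\textbf{\textit{Step 3. Form the desired code $\cC_3$ by coupling neighboring instances.}}

Consider the commutative ring
\[
\Lambda=\K[z_0,\ldots,z_{n-1}]\big/\big(z_0^M-\alpha_0,\ldots,z_{n-1}^M-\alpha_{n-1}\big).
\]
The monomials $z^b=\prod_lz_l^{b_l}$, $b\in[0:M)^n$, form a $\K$-basis of $\Lambda$. We write $X[b]$ for the coefficient of $z^b$ in $X$. The element $1-z_l$ divides the nonzero constant $1-\alpha_l$, and for $l\ne l'$ the element $z_l-z_{l'}$ divides the nonzero constant $\alpha_l-\alpha_{l'}$. Hence
\begin{equation}\label{eq:units}
1-z_l\quad\text{and}\quad z_l-z_{l'}\ \ (l\ne l')\quad\text{are units of }\Lambda .
\end{equation}
Define
\begin{equation}\label{eq:XY}
X_j(a)=\sum_bx_j(a,b)z^b,\qquad Y_j(a)=X_j(a)\prod_{l=0}^{n-1}(1-z_l)^{-1}.
\end{equation}
In $\cC_3$, node $j$ stores one \textit{block} for each $b$, namely the vector
\[
\mathbf{f}_j^{(b)}=T\cdot\big(Y_j(a)[b]\big)_{a\in\cA}.
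\]
Each factor $1-z_l$ makes a symbol enter two neighboring instances with opposite signs, much as the coupled symbols do in \cite{LLT}.

We illustrate the repair before treating the general case.

\begin{Example}
Let $(n,k)=(7,4)$, $h=2$ and $d=5$, so that $\delta=2$ and $m=3$. Take the degrees $2,3,5,7,11,13,17$, a base code with one row, $w=0$ and $T=1$, and let $M=6$. Suppose that nodes $0$ and $1$ fail.

Each helper reads the blocks with $b_0+b_1\not\equiv2\pmod3$, which make up two thirds of its data. Multiplication by $\prod_{l\ge2}(1-z_l)$ does not change $b_0$ or $b_1$. The helper therefore knows the coefficients of $Z=X/((1-z_0)(1-z_1))$ at the same positions, where $X$ is its element in \eqref{eq:XY}. Fix $b_2,\ldots,b_6$ and omit them. For each of the $12$ pairs with $b_0+b_1\equiv1\pmod 3$, the helper sends
\[
Z[b_0,b_1]-Z[b_0,b_1-1]\ \text{ to node }0,\qquad Z[b_0,b_1]-Z[b_0-1,b_1]\ \text{ to node }1 .
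\]
Here $Z[-1,b_1]=\alpha_0Z[5,b_1]$ and $Z[b_0,-1]=\alpha_1Z[b_0,5]$.

For each pair, the five symbols received by node $0$ satisfy three checks with three further unknowns. Two unknowns belong to node $0$, and they carry the column of $\alpha_0$ and the spare column of $\alpha_0^q$. The third belongs to node $1$ and is forwarded to it. Node $1$ acts in the same way. Each new node thus collects $24+12$ linear combinations of its $36$ symbols, and Lemma~\ref{lem:decode} will show that they are independent.
\end{Example}

\subsection{RS Property and Repair Property of the New Code}

\begin{Theorem}\label{thm:rs}
The code $\cC_3$ is a conjugate code. In particular, it is an $(n,k)$ RS code with sub-packetization level $M^n|\cA|G$.
\end{Theorem}
\begin{proof}
Let $U_M$ be the matrix of multiplication by $\prod_l(1-z_l)^{-1}$ in the monomial basis of $\Lambda$. By \eqref{eq:step2} and \eqref{eq:XY}, $\cC_3$ is the conjugate code with
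\begin{equation}\label{eq:triple}
\text{rows }\ \cA\times[0:M)^n,\qquad\text{vectors }\ w(a)+(b\bmod\delta),\qquad\text{matrix }\ T\otimes U_M,
\end{equation}
where $b$ is reduced entrywise. Now apply Lemma~\ref{lem:conj}.
\end{proof}

For the repair, let $d=k+\delta-1$ and suppose that $m=\delta+h-1$ divides $M$. Fix the failed set $\cF$. Define the \textit{class} of $b$, and of $z^b$, to be $\sum_{i\in\cF}b_i\bmod m$. Since $m\mid M$, classes add when monomials are multiplied in $\Lambda$. Let $\langle X\rangle_c$ be the part of $X$ supported on the monomials of class $c$. Every class contains $M^n/m$ monomials.

For $i\in\cF$ we use two kinds of $\K$-linear maps on $\Lambda$. The first is the \textit{message map}
\[
\mu_i(X)=\big\langle(1-z_i)^{-1}X\big\rangle_{h-1}.
\]
The second is the projection $P_{i,v}$, $v\in[0:\delta)$, which keeps the monomials with $b_i\equiv v\pmod\delta$ and deletes the others. The element $(1-z_i)^{-1}$ is a polynomial in $z_i$ alone, so multiplication by it changes no exponent other than $b_i$. This gives a third fact.
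\begin{itemize}
\item[(F3)] If $j\ne i$, then $\mu_i$ commutes with every map that multiplies each $z^b$ by a scalar depending only on $b_j$.
\end{itemize}
Let $e_{i,t}$ be the $t$-th elementary symmetric polynomial in the $h-1$ variables $z_j$, $j\in\cF\setminus\{i\}$. Its monomials have class $t$. Expanding $\prod_{j\in\cF\setminus\{i\}}(1-z_j)$, we obtain
\begin{equation}\label{eq:mu}
\mu_i(X)=\sum_{t=0}^{h-1}(-1)^te_{i,t}\,\langle Z\rangle_{h-1-t},\qquad\text{where } Z=X\prod_{j\in\cF}(1-z_j)^{-1}.
\end{equation}

\begin{Lemma}\label{lem:decode}
Let $i\in\cF$. Every $X\in\Lambda$ is determined by the elements $\mu_i(P_{i,v}X)$, $v\in[0:\delta)$, together with the elements $\mu_j(X)$, $j\in\cF\setminus\{i\}$.
\end{Lemma}
\begin{proof}
By linearity, we may assume that all these elements vanish and show that $X=0$. Fix $v$ and put $X'=P_{i,v}X$. It suffices to prove that $Z=X'\prod_{j\in\cF}(1-z_j)^{-1}$ is zero. We do so in three steps.
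\begin{itemize}
\item[1)] For $j\in\cF\setminus\{i\}$, (F3) gives $\mu_j(X')=P_{i,v}\mu_j(X)=0$. Also $\mu_i(X')=0$ by assumption. Thus $\mu_j(X')=0$ for all $j\in\cF$.

\item[2)] By \eqref{eq:mu}, the $h\times h$ matrix $B=((-1)^te_{j,t})_{j\in\cF,\,t\in[0:h)}$ over $\Lambda$ annihilates the vector $(\langle Z\rangle_{h-1-t})_{t}$. For $j,l\in\cF$ we have
\[
\sum_{t=0}^{h-1}(-1)^te_{j,t}\,z_l^{h-1-t}=\prod_{j'\in\cF\setminus\{j\}}(z_l-z_{j'}).
\]
This is zero if $l\ne j$, and by \eqref{eq:units} it is a unit if $l=j$. So the product of $B$ with the matrix $(z_l^{h-1-t})_{t,l}$ is diagonal with unit entries, and $\det B$ is a unit. It follows that $\langle Z\rangle_c=0$ for all $c\in[0:h)$. Hence $Z$ is supported on the $\delta-1$ consecutive classes in $[h:m)$.

\item[3)] Suppose that $Z\ne0$. Fix the exponents $b_l$, $l\ne i$, of some monomial that occurs in $Z$, and list the coefficients of $Z$ as $b_i$ runs around the cycle $\mathbb{Z}/M\mathbb{Z}$. By 2), the nonzero coefficients lie in arcs of $\delta-1$ positions, and each arc is preceded and followed by $h\ge1$ zeros. Take an arc with a nonzero coefficient. Let $p$ and $p+s$ be its first and last nonzero positions, so that $0\le s\le\delta-2$.

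Multiplication by $z_i$ moves each coefficient one position forward and multiplies it by $1$ or by $\alpha_i\neq0$. The coefficients of $Z$ at $p-1$ and $p+s+1$ are zero. Therefore $(1-z_i)Z$ has nonzero coefficients at both $p$ and $p+s+1$. As $\delta\mid M$ and $1\le s+1\le\delta-1$, these two positions differ modulo $\delta$.

On the other hand, $(1-z_i)Z=X'\prod_{j\in\cF\setminus\{i\}}(1-z_j)^{-1}$, and every monomial of this element has $b_i\equiv v\pmod\delta$. This is a contradiction.
\end{itemize}
Hence $P_{i,v}X=0$ for every $v$, and $X=0$.
\end{proof}

\begin{Theorem}\label{thm:access}
Let $d=k+\delta-1\le n-h$. If $m=\delta+h-1$ divides $M$, then $\cC_3$ has the $(h,d)$-optimal access property.
\end{Theorem}
\begin{proof}
Fix $\cF$ and $\cH$, and let $N=M^n|\cA|G$. Helper $u$ reads the blocks $\mathbf{f}_u^{(b)}$ for which the class of $b$ lies in $[0:h)$. These hold $hN/m$ symbols of $\Fq$. By applying $T^{-1}$, it obtains $\langle Y_u(a)\rangle_c$ for all $a\in\cA$ and $c\in[0:h)$. From here on each row $a$ is handled separately, and we drop it from the notation.

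\textit{First round.} Put $Z_u=X_u\prod_{j\in\cF}(1-z_j)^{-1}=Y_u\prod_{l\notin\cF}(1-z_l)$. The variables $z_l$ with $l\notin\cF$ have class $0$, so $\langle Z_u\rangle_c=\langle Y_u\rangle_c\prod_{l\notin\cF}(1-z_l)$. By \eqref{eq:mu}, helper $u$ can therefore compute $\mu_i(X_u)$ for every $i\in\cF$. It sends this element to node $i$.

Let $D_j$ be the $\K$-linear map $z^b\mapsto\lambda_{j,\,b_j\bmod\delta}\,z^b$. The $t$-th PCG in \eqref{eq:step2} reads $\sum_jD_j^tX_j=0$, and $D_i^t=\sum_v\lambda_{i,v}^tP_{i,v}$. We apply $\mu_i$, use (F3) for each $j\ne i$, and take the coefficient of a monomial $z^b$ of class $h-1$. This gives
\begin{equation}\label{eq:long}
\sum_{v=0}^{\delta-1}\lambda_{i,v}^t\;\mu_i(P_{i,v}X_i)[b]+\sum_{j\ne i}\lambda_{j,\,b_j\bmod\delta}^t\;\mu_i(X_j)[b]=0,\qquad t\in[0:r).
\end{equation}
These are $r$ Vandermonde equations on $n-1+\delta$ distinct points. Node $i$ knows the $d$ terms with $j\in\cH$, and the number of remaining terms is $n-1+\delta-d=r$. It can thus solve for all of them. In particular, it learns $\mu_i(P_{i,v}X_i)$ for all $v$, and $\mu_i(X_j)$ for all $j\in\cF\setminus\{i\}$.

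\textit{Second round.} Node $i$ sends $\mu_i(X_j)$ to node $j$, for each $j\in\cF\setminus\{i\}$. After the exchange, node $i$ also knows $\mu_j(X_i)$ for all $j\in\cF\setminus\{i\}$. By Lemma~\ref{lem:decode} it recovers $X_i$ in every row, and hence all its blocks.

Each message is supported on one class. It therefore consists of $M^n/m$ elements of $\K$ per row, that is, of $N/m$ symbols of $\Fq$ in total.
\end{proof}

It remains to check that a later application of the transformation does not destroy this property.

\begin{Theorem}\label{thm:keep}
Let a code be obtained from a conjugate code by successive transformations with parameters $(\delta_1,M_1),\ldots,(\delta_\tau,M_\tau)$. It has the $(h,d)$-optimal access property whenever there is an index $l$ such that $d-k+1=\delta_l$ and $d-k+h$ divides $M_l$.
\end{Theorem}
\begin{proof}
By \eqref{eq:triple}, the rows of the final code are the tuples $(a,b^{(1)},\ldots,b^{(\tau)})$. The vector of such a row is $w(a)+\sum_{s}(b^{(s)}\bmod\delta_s)$, and the matrix is $T\otimes U_{M_1}\otimes\cdots\otimes U_{M_\tau}$. A different order of the transformations therefore only permutes the stored symbols within each node. We may thus assume that $(\delta_l,M_l)$ is applied last, and Theorem~\ref{thm:access} gives the claim.
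\end{proof}

\section{New RS Codes with Optimal Access for All $h$ and $d$}

Let $\cQ_1$ be the conjugate code with one row, $w=0$ and $T=1$, which is simply the RS code over $\K$. For a prescribed pair $(h,d)$, choose degrees $g_j\ge\delta$ with product $G_\delta(n)$, and let $\cC$ be obtained from $\cQ_1$ by one transformation with parameters $(\delta,\lcm(\delta,m))$. To cover all pairs, we use the code $\cC^*$ produced by Algorithm~\ref{alg}.

\begin{algorithm}[htbp]
\caption{An RS code with the $(h,d)$-optimal access property for all $h$ and $d$}\label{alg}
\begin{algorithmic}[1]
\Require A prime power $q$, and integers $n,k$ with $r=n-k\ge2$.
\Ensure The $(n,k)$ RS code $\cC^*=\cQ_r$ with its storage bases.
\State Choose pairwise coprime degrees $g_j\ge r$ with product $G_r(n)$, and form $\cQ_1$.
\For{$s=2,\ldots,r$}
\State Set $M_s=\lcm(s,s+1,\ldots,r)$.
\State Obtain $\cQ_s$ from $\cQ_{s-1}$ by the transformation with parameters $(s,M_s)$.
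\EndFor
\end{algorithmic}
\end{algorithm}

\begin{Theorem}\label{thm:main}
For every prime power $q$, the following hold.
\begin{itemize}
\item[(i)] $\cC$ is an $(n,k)$ RS code with the $(h,d)$-optimal access property and $N=\lcm(\delta,m)^nG_\delta(n)$.
\item[(ii)] $\cC^*$ is an $(n,k)$ RS code with the $(h,d)$-optimal access property for all $h$ and $d$ with $k<d\le n-h$ simultaneously, and $N=(M_2\cdots M_r)^nG_r(n)$.
\end{itemize}
For fixed $r$, both codes have $\ln N=(1+o(1))n\ln n$.
\end{Theorem}
\begin{proof}
Part (i) follows from Theorems~\ref{thm:rs} and \ref{thm:access}. In part (ii), every pair $(h,d)$ satisfies $2\le\delta\le m\le r$. Hence $m\mid M_\delta$, and Theorems~\ref{thm:rs} and \ref{thm:keep} apply.

For $s\ge2$, the number $G_s(n)$ is at least the product of the first $n$ primes and at most the product of the first $n+s$ primes. By the prime number theorem, $\ln G_s(n)=(1+o(1))n\ln n$ for fixed $s$. The other factors of $N$ are $e^{O(n)}$.
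\end{proof}

\begin{Example}
For $(n,k)=(7,4)$, take the degrees $3,4,5,7,11,13,17$. Algorithm~\ref{alg} uses the parameters $(2,6)$ and $(3,3)$, so each node stores one element of $\K$ for each $(b,b')\in[0:6)^7\times[0:3)^7$. Table~\ref{tab:ex} lists the positions that a helper reads.
\begin{table}[htbp]
\centering
\caption{The positions read by a helper of the $(7,4)$ RS code $\cC^*$.}\label{tab:ex}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Failed nodes & Helpers & Positions $(b,b')$ read & Fraction\\ \hline
$i$ & $5$ & $b_i$ even & $1/2$\\ \hline
$i$ & $6$ & $b'_i=0$ & $1/3$\\ \hline
$i,j$ & $5$ & $b_i+b_j\not\equiv2\pmod 3$ & $2/3$\\ \hline
\end{tabular}
\end{table}
\end{Example}

\section{The Sub-packetization Level Required for Multiple Failures}

We now show that the exponent in Theorem~\ref{thm:main} cannot be lowered, even if cooperation and optimal access are both given up. For the lower bounds, the evaluation points are arbitrary distinct elements of $\E$.

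For $\cU\subseteq[0:n)$, let $\LL_\cU$ be the field generated over $\Fq$ by the cross-ratios
\[
\chi(y,y';u,u')=\frac{(\alpha_{y'}-\alpha_u)(\alpha_y-\alpha_{u'})}{(\alpha_y-\alpha_u)(\alpha_{y'}-\alpha_{u'})}
\]
of distinct $y,y',u,u'\in\cU$, and let $\nu(\cU)=[\LL_\cU:\Fq]$. We recall three standard facts. A M\"obius map preserves cross-ratios. If it sends no evaluation point to $\infty$, it changes an RS code only by nonzero coordinate multipliers. If it sends three points of $\cU$ to $0,1,\infty$, the images of the other points of $\cU$ generate $\LL_\cU$. The last fact implies (see also \cite{Fang})
\begin{equation}\label{eq:lcm}
\nu(\cU\cup\cU')=\lcm(\nu(\cU),\nu(\cU'))\qquad\text{if }|\cU\cap\cU'|\ge3 .
\end{equation}
Put $\kappa=\lceil m/h\rceil$ and $\eta=\gcd(h,m)$, and note that $2\le\kappa\le\delta$. The case $h=1$ of the next lemma is due to Fang \textit{et al.} \cite{Fang}, and our proof follows theirs.

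\begin{Lemma}\label{lem:cross}
Let $k\ge h+2$. If an $(n,k)$ RS code over $\mathbb{F}_{q^N}$ has the $(h,d)$-optimal centralized repair property, then for every $d$-set $\cH$ and every $i\notin\cH$,
\[
\nu(\cH)\ \text{divides the integer}\ hN/m,\qquad\text{and}\qquad\nu(\cH\cup\{i\})\ge\kappa\,\nu(\cH).
\]
\end{Lemma}
\begin{proof}
Choose a failed set $\cF$ that contains $i$ and avoids $\cH$, and puncture the code to $\cF\cup\cH$. Up to fixed nonzero multipliers, the dual codewords are now the evaluations of polynomials of degree less than $m$.

Let $\Tr$ be the trace from $\E$ to $\Fq$. The repair scheme expresses each functional $\sum_{j\in\cF}\Tr(\theta_jc_j)$ as $\sum_{u\in\cH}\Tr(\theta_uc_u)$, where the $u$-th term is a combination of the symbols sent by helper $u$. As the code is $\E$-linear, the vector with entries $\theta_j$ and $-\theta_u$ is a dual codeword. Do this for a basis of the functionals and take the span. We obtain an $\Fq$-space $\cP$ of polynomials of degree less than $m$, of dimension $hN$, whose value spaces $V_j=\{p(\alpha_j):p\in\cP\}$ satisfy
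\[
V_i=\E,\qquad\sum_{u\in\cH}\dim V_u\le dhN/m .
\]

For an $m$-subset $\cT$ of $\cH$, evaluation embeds $\cP$ in $\bigoplus_{u\in\cT}V_u$. So $\sum_{u\in\cT}\dim V_u\ge hN$, and averaging over $\cT$ forces equality for every $\cT$. The embedding is therefore onto. Since $d\ge m+2$, comparing two sets $\cT$ that differ in one element shows that $\dim V_u=\beta:=hN/m$ for all $u\in\cH$.

Let $\ell_u$, $u\in\cT$, be the Lagrange polynomials of the points of $\cT$. Since the embedding is onto, $V_y=\sum_{u\in\cT}\ell_u(\alpha_y)V_u$ for every node $y$. For $y'\in\cH\setminus\cT$, comparing dimensions gives $\ell_u(\alpha_{y'})V_u=V_{y'}$ for each $u\in\cT$. In particular, all helper spaces are scalar multiples of one another. Fix $u'\in\cT$. For $y\notin\cT\cup\{y'\}$, substitution yields
\begin{equation}\label{eq:Vy}
V_y=\frac{\ell_{u'}(\alpha_y)}{\ell_{u'}(\alpha_{y'})}\Big(V_{y'}+\sum_{u\in\cT\setminus\{u'\}}\chi(y,y';u,u')\,V_{y'}\Big).
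\end{equation}

If $y$ is a helper, then $\dim V_y=\beta$, so every cross-ratio in \eqref{eq:Vy} maps $V_{y'}$ into itself. The elements of $\E$ that map a helper space into itself form a field, and this field is the same for all helpers. Since $2\le m\le d-2$, any four distinct helpers can serve as $y,y',u,u'$. Hence the helper spaces are vector spaces over $\LL_\cH$, and $\nu(\cH)$ divides $\beta$.

If $y=i$, then \eqref{eq:Vy} shows that $V_{y'}$ spans $\E$ over $\LL_{\cH\cup\{i\}}$. Hence $N\le\beta\,\nu(\cH\cup\{i\})/\nu(\cH)$. The ratio of degrees is thus an integer that is at least $m/h$.
\end{proof}

For the exact value, we use the following result of Fang \textit{et al.} \cite{Fang}.
\begin{itemize}
\item[(F4)] Let $3\le k'<d\le n-1$, $s=d-k'+1$ and $d(d+2)\ge4(n+1)$. Every $(n,k')$ RS code over $\mathbb{F}_{q^{N'}}$ with the $(1,d)$-optimal centralized repair property has $N'\ge sG_s(n)$.
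\end{itemize}

\begin{Theorem}\label{thm:min}
Let $k\ge h+2$, and let $N_{\min}$ be the least $N$ for which some $(n,k)$ RS code over $\mathbb{F}_{q^N}$ has the $(h,d)$-optimal centralized repair property. Then
\[
\frac m\eta\,G_\kappa(d+1)\le N_{\min}\le\frac m\eta\,G_\kappa(n),
\]
and the upper bound is an equality if $d(d+2)\ge4(n+1)$.
\end{Theorem}
\begin{proof}
Write $m'=m/\eta$ and $h'=h/\eta$. We prove the three assertions in turn.

\textit{(i) The lower bound.} Take a code with the stated property, and put $\LL=\LL_{[0:n)}$ and $\nu=[\LL:\Fq]$. As $d\ge4$, the field $\LL$ is the compositum of the fields $\LL_\cH$. By Lemma~\ref{lem:cross}, $\nu$ divides $h'N/m'$. It also divides $N$, because $\LL\subseteq\E$. Since $h'$ and $m'$ are coprime, it follows that
\begin{equation}\label{eq:div}
m'\nu\mid N .
\end{equation}
Now let $|\cU|=d+1$. The $d+1$ integers $\nu(\cU)/\nu(\cU\setminus\{j\})$, $j\in\cU$, are at least $\kappa$ by Lemma~\ref{lem:cross}, and they are pairwise coprime by \eqref{eq:lcm}. Their product therefore divides $\nu(\cU)$, which divides $\nu$. So $\nu\ge G_\kappa(d+1)$, as required.

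For later use, note that $d$ of these integers divide $\nu(\cU\setminus\{j\})$. In particular, $|\LL_\cH|>d$ for every $d$-set $\cH$.

\textit{(ii) The upper bound.} Take the points of Section~II with degrees $g_j\ge\kappa$ of product $G_\kappa(n)$, and let $[\E:\K]=m'$. Only bandwidth is counted here, so a node may change its basis at the time of repair. By Lemma~\ref{lem:conj}, we may therefore use the checks \eqref{eq:conj} with $\cA=[0:m')$ and with vectors $w(a)$ that depend on $\cF=\{i_0,\ldots,i_{h-1}\}$.

Write $m=(\kappa-1)h+\rho$ with $1\le\rho\le h$, and put $\rho'=\rho/\eta$. For $s\in[0:h)$, let $I_s\subseteq[0:h')$ be the set of residues modulo $h'$ of the integers in $[s\rho':(s+1)\rho')$. Each $I_s$ has $\rho'$ elements, and each $a\in[0:h')$ lies in exactly $h\rho'/h'=\rho$ of these sets. Put $w_j(a)=0$ for $j\notin\cF$. Put $w_{i_s}(a)=\kappa-1$ for $a\in I_s$. On the other $(\kappa-1)h'$ rows, let $w_{i_s}$ take each value in $[0:\kappa-1)$ exactly $h'$ times. Write $\xi_{i,a}=\alpha_i^{[w_i(a)]}$.

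Choose $\Gamma_0,\ldots,\Gamma_{m'-1}\in\K^{h'}$ such that any $h'$ of them are independent, for example the columns of a Vandermonde matrix. Helper $u$ sends $\sum_a\Gamma_ax_u(a)$, which is a fraction $h'/m'=h/m$ of its data.

Let $Q(x)=\prod_{j\notin\cF\cup\cH}(x-\alpha_j)$, which has degree $r-m$. Let $\mathbf{p}$ be any row vector of $h'$ polynomials over $\K$ of degree less than $m$. Combine the checks of row $a$ according to the coefficients of the polynomial $Q(x)\,\mathbf{p}(x)\Gamma_a$, and sum over $a$. We get
\[
\sum_{i\in\cF}\sum_{a}Q(\xi_{i,a})\,\big(\mathbf{p}(\xi_{i,a})\Gamma_a\big)\,x_i(a)=-\sum_{u\in\cH}Q(\alpha_u)\,\mathbf{p}(\alpha_u)\sum_a\Gamma_ax_u(a).
\]
The right side is known, and $Q(\xi_{i,a})\ne0$ by (F1). So all lost symbols can be recovered if the map $\mathbf{p}\mapsto(\mathbf{p}(\xi_{i,a})\Gamma_a)_{i,a}$ is onto. Its domain and codomain both have dimension $h'm=hm'$, and it suffices to show that its kernel is zero.

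Let $\mathbf{p}$ lie in the kernel. For $i\in\cF$ and $v\in[0:\kappa-1)$, the vector $\mathbf{p}(\alpha_i^{[v]})$ annihilates $h'$ of the $\Gamma_a$, so it is zero. Dividing out these $(\kappa-1)h$ distinct roots leaves a vector $\tilde{\mathbf{p}}$ of degree less than $\rho$. For $a\in[0:h')$, the polynomial $\tilde{\mathbf{p}}(x)\Gamma_a$ vanishes at the $\rho$ distinct points $\alpha_{i_s}^{[\kappa-1]}$ with $a\in I_s$. It is therefore zero. Since $\Gamma_0,\ldots,\Gamma_{h'-1}$ form a basis, $\mathbf{p}=0$.

\textit{(iii) Equality.} Return to the code in (i), and assume that $d(d+2)\ge4(n+1)$. By \eqref{eq:div}, it suffices to prove $\nu\ge G_\kappa(n)$. Put $k'=d+1-\kappa$, so that $3\le k\le k'<d$. We construct an $(n,k')$ RS code with sub-packetization level $\kappa\nu$ and the $(1,d)$-optimal centralized repair property. Then (F4) gives the claim.

Let $\E'$ be the extension of $\LL$ of degree $\kappa$. Move the points into $\LL\cup\{\infty\}$ by a M\"obius map, and then apply $x\mapsto1/(x-\theta)$ with $\theta\in\E'\setminus\LL$. This gives $n$ points of $\E'$ with the same cross-ratios as before. Take the $(n,k')$ RS code over $\E'$ with these points.

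To repair node $i$ from $\cH$, puncture this code to $\cH\cup\{i\}$, which leaves $\kappa$ checks. Since $|\LL_\cH|>d$, a M\"obius map over $\E'$ takes the helper points to elements $\zeta_u\in\LL_\cH$. By Lemma~\ref{lem:cross}, it takes the failed point to an element $\zeta_i\in\LL$ of degree at least $\kappa$ over $\LL_\cH$. After absorbing the coordinate multipliers and expanding in an $\LL$-basis of $\E'$, the checks become
\[
\zeta_i^t\,y_i(a)+\sum_{u\in\cH}\zeta_u^t\,y_u(a)=0,\qquad a,t\in[0:\kappa).
\]
Let $\phi$ generate the Galois group of $\LL$ over $\LL_\cH$. Applying $\phi^a$ to row $a$ and summing gives
\[
\sum_{a=0}^{\kappa-1}\phi^a(\zeta_i)^t\,\phi^a(y_i(a))+\sum_{u\in\cH}\zeta_u^t\sum_{a=0}^{\kappa-1}\phi^a(y_u(a))=0,\qquad t\in[0:\kappa).
\]
The $\kappa$ points $\phi^a(\zeta_i)$ are distinct. Node $i$ is therefore recovered when each helper sends its inner sum. This is one element of $\LL$, or a fraction $1/\kappa$ of the helper's data, which meets the cut-set bound.
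\end{proof}

For fixed $r$ we have $d+1\ge n-r$, so Theorem~\ref{thm:min} gives $\ln N_{\min}=(1+o(1))n\ln n$ for every pair $(h,d)$. The $(h,d)$-optimal access property implies optimal centralized repair. Hence the codes of Theorem~\ref{thm:main} have the optimal exponent.

\section{Conclusion}

We have shown that Galois conjugates can serve as the spare parity-check columns in a generic transformation, so that the transformed code remains an RS code. With a cyclic coupling of the instances, this gives explicit RS codes that repair any $h$ nodes from any $d$ helpers in two rounds, with optimal bandwidth and optimal access. For fixed $r$, the logarithm of their sub-packetization level is asymptotically the smallest possible for RS codes with linear repair. We have also found the exact minimum sub-packetization level for centralized repair when $k\ge h+2$ and $d(d+2)\ge4(n+1)$.

Two questions remain. Our optimal-access codes exceed that minimum by a factor $e^{O(n)}$ for fixed $r$, and we do not know whether such a factor is necessary. We also do not know whether, for general $h$, two rounds and the same exponent are possible for RS codes whose helpers forward their symbols without any computation.

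\end{document}
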